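\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ae}{{\mathcal A}}
\newcommand{\Be}{{\mathcal B}}
\newcommand{\Ce}{{\mathcal C}}
\newcommand{\Fe}{{\mathcal F}}
\newcommand{\Le}{{\mathcal L}}
\newcommand{\Se}{{\mathcal S}}
\newcommand{\Xe}{{\mathcal X}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\TC}{{\rm TC}}
\newcommand{\Gra}{{\bf Gra}}
\newcommand{\Str}{{\bf Str}\,}
\newcommand{\Mod}{{\bf Mod}\,}
\newcommand{\LL}{{\bf L}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\DeclareMathOperator{\colim}{colim}
\numberwithin{equation}{section}

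\begin{document}

\title{Absolute reflections and sharps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every absolute reflective class in an accessible category is a
small-orthogonality class if and only if every set has a sharp. This removes from
a theorem of Bagaria, Casacuberta and Mathias the assumption that the unit morphisms
be extremal epimorphisms, and replaces their supercompact cardinals by a hypothesis
which is necessary even for their original conclusion. If attention is restricted to
reflective classes of groups, of graphs, or of arbitrary finitary structures, then the
same statement is equiconsistent with the generic Vop\v{e}nka principle.
\end{abstract}

\maketitle

\section{Introduction}

Whether a localization functor is determined by a set of morphisms can depend on the
axioms of set theory. Under Vop\v{e}nka's principle, each reflective class in a locally
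presentable category is a small-orthogonality class \cite[Chapter~6]{AR}, and there is a
similar result for homotopy localizations~\cite{CSS}. Conversely, statements of this kind
imply Vop\v{e}nka's principle, even when they are restricted to abelian groups;
see \cite{Prz} and~\cite{Cox}.

Bagaria, Casacuberta and Mathias found that less is needed if the class of local objects
is \emph{absolute}, that is, defined by a formula which has the same meaning in all inner
models containing its parameters. They proved in \cite{BCM} that an absolute reflection
$L$ on an accessible category is a localization with respect to a set of morphisms,
provided that each unit morphism $X\to LX$ is an extremal epimorphism and that there is a
supercompact cardinal above the parameters. Later, with Rosick\'y~\cite{BCMR}, they obtained
the same conclusion for reflections whose class of \emph{equivalences} is $\Sigma_2$-definable,
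assuming a proper class of supercompact cardinals. They also treated $\Sigma_1$ classes of
morphisms in ZFC, and more complex ones by means of $C^{(n)}$-extendible cardinals.
Passing from the local objects to the equivalences, however, introduces further unbounded quantifiers.

In this article we show that the theorem of \cite{BCM} holds for all absolute reflections
on accessible categories, with no condition on the unit, and we find the exact hypothesis
that it requires. It suffices that every set have a sharp (Theorem~\ref{main}). This follows
from one supercompact cardinal, regardless of the size of the parameters, and its consistency
strength is below that of one measurable cardinal. The generating morphisms can moreover be
bounded explicitly. For instance, a reflection on groups whose local objects have an absolute
definition without parameters is a localization with respect to homomorphisms between groups of
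cardinality at most~$\aleph_1$. For $\Delta_1$ classes of local objects, the argument works in~ZFC.

Conversely, from a set without a sharp we construct an absolute extremal epireflection on
a balanced accessible category which is not a localization with respect to any set of morphisms.
Hence the conclusion of~\cite{BCM}, asserted for all parameters, is equivalent to the existence
of all sharps. So are the two applications given in~\cite{BCM}, which concern reductions of groups
and rigid classes of graphs (Theorem~\ref{equivalence}).

The category in this counterexample is not locally presentable, and this is no accident.
In the last section we prove that the statement that every absolute reflective class of finitary
structures is a small-orthogonality class is equiconsistent with the generic Vop\v{e}nka principle
of~\cite{BGS}. The same is true of its special cases for epireflections on groups and extremal
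epireflections on graphs (Theorem~\ref{presentable}). In particular, if consistent, these statements
do not imply that $0^\sharp$ exists.

A connection between sharps and reflection of classes of structures was found by Bagaria
\cite[Section~4]{Bagaria}, who characterized the existence of $0^\sharp$ by structural reflection
for a class of constructible structures. Our use of elementary submodels descends from work of
Barwise \cite{Barwise} and Kueker \cite{Kueker} on countable approximations. Such reflection
properties are enough for extremal epireflections. The additional argument needed for general
reflections is in the proof of Theorem~\ref{criterion}.

\section{Preliminaries from category theory}

Our terminology is that of \cite{AR} and~\cite{BCM}. For a regular cardinal $\lambda$ and a
$\lambda$-ary many-sorted signature~$\Sigma$, we write $\Str\Sigma$ for the category of
$\Sigma$-structures and homomorphisms. Sorts may be empty. We identify a structure $X$ with the
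disjoint union of its sorts, whose cardinality is denoted by~$|X|$. An \emph{embedding} is an injective
homomorphism that reflects relations. A \emph{category of structures} is a full subcategory of
some~$\Str\Sigma$; an example is the category $\Mod T$ of models of a theory $T$ whose conjunctions,
disjunctions and strings of quantifiers have length less than~$\lambda$. A theory is \emph{basic} if
its sentences have the form $\forall x(\varphi\to\psi)$ with $\varphi$ and $\psi$ positive existential.
Up to equivalence, the accessible categories are the categories $\Mod T$ with $T$ basic
\cite[Theorem~5.35]{AR}. As in~\cite{BCM}, they will always be taken in this form.

A \emph{reflection} $(L,\eta)$ on a category $\Ce$ is given by a class of objects, called
\emph{$L$-local} and closed under isomorphisms, together with morphisms $\eta_X\colon X\to LX$ such that
$LX$ is $L$-local and each morphism from $X$ to an $L$-local object factors uniquely through~$\eta_X$.
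The class of $L$-local objects is then called \emph{reflective}. It is closed under retracts and under
the limits that exist in~$\Ce$. If all the $\eta_X$ are (extremal) epimorphisms, then $L$ is an
(\emph{extremal}) \emph{epireflection}. An extremal epimorphism which is a monomorphism is invertible,
and in a balanced category all epimorphisms are extremal.

An object $X$ is \emph{orthogonal} to $f\colon P\to Q$ if each morphism $P\to X$ factors uniquely
through~$f$. We write $\Fe^\perp$ for the class of objects orthogonal to all members of~$\Fe$. If $\Fe$ is a
set, then $\Fe^\perp$ is a \emph{small-orthogonality class}, and a reflection with these local objects is an
\emph{$\Fe$-localization}. In a locally presentable category, a small-orthogonality class is closed under
$\tau$-directed colimits for all sufficiently large regular~$\tau$.

Two functors will serve to transfer examples to graphs and groups. Let $\Sigma$ be a one-sorted finitary
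relational signature. By \cite[Theorem~2.65]{AR}, there is a full embedding $E\colon\Str\Sigma\to\Gra$ into
the category of graphs which preserves $\tau$-directed colimits for some regular~$\tau$.
Prze\'zdziecki \cite{Prz} constructed a functor $G$ from graphs to abelian groups such that $\Hom(GX,GY)$ is
free abelian with basis $\{Gf\}_{f\colon X\to Y}$. Thus the composite $\Phi=GE$ induces natural isomorphisms
\begin{equation}
\label{almostfull}
\Z[\Hom(A,B)]\cong\Hom(\Phi A,\Phi B).
\end{equation}
The countably directed case of the next lemma is also taken from~\cite{Prz}.

\begin{lemma}
\label{supports}
Let $A$ be the union of a family of substructures $A_i$ which is either an $\omega$-chain or countably
directed. If $\lim_i\Z[\Hom(A_i,B)]\ne 0$, then there is a homomorphism $A\to B$.
\end{lemma}

\begin{proof}
Let $(u_i)$ be a nonzero element of the limit. If $A_i\subseteq A_{i'}$, then each map in the support of $u_i$
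extends to a map in the support of~$u_{i'}$. For a chain, choose such extensions recursively and take their
union. For a countably directed family, the finite cardinalities of the supports are bounded. Hence, beyond
some index, restriction is a bijection between the supports, and again there is a compatible family of
maps $A_i\to B$.
\end{proof}

\section{Preliminaries from set theory}

We work in ZFC. Classes are definable with parameters, and assertions about all classes are schemes.
The constructible universe is denoted by~$\LL$, to distinguish it from reflections.
A formula $\varphi$ is \emph{absolute} with respect to a parameter $p$ if
\[
\varphi(c,p)\;\Longleftrightarrow\; M\models\varphi(c,p)
\]
for all inner models $M$ of ZFC with $p\in M$ and all $c\in M$. The class $\{c\mid\varphi(c,p)\}$ is then called
\emph{absolute}. One obtains the same classes by considering only the models $\LL[x]$ with $x$ a set of ordinals,
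since $\varphi$ can be replaced by the assertion that some such model contains $c$ and $p$ and satisfies
$\varphi(c,p)$. In this way absoluteness is expressible in first-order terms.

Suppose given a $\lambda$-ary signature $\Sigma$ and an infinite cardinal $\mu=\mu^{<\lambda}$ with
$|\TC(\{\Sigma\})|\le\mu$, where $\TC$ denotes transitive closure. A \emph{$(\lambda,\mu)$-hull}, or just a
\emph{hull}, is an elementary submodel $N$ of~$H_\theta$, for some regular $\theta>\mu$, such that $\Sigma\in N$,
$\mu+1\subseteq N$, and $N$ is closed under sequences of length less than~$\lambda$. An element of $N$ of cardinality
at most $\mu$ is a subset of~$N$. If $\nu=\nu^{<\lambda}\ge\mu$, for example if $\nu$ is $\mu$ or~$\mu^+$, then each
set of cardinality at most $\nu$ is contained in a hull of cardinality~$\nu$. A property holds for
\emph{almost all} hulls if there is a set $z$ such that it holds for all hulls $N$ with $z\in N$.

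For $c\in N$, we write $c^N$ for the image of $c$ under the transitive collapse of~$N$. If $X\in N$ is a
$\Sigma$-structure, then $X\cap N$ is a substructure of $X$ isomorphic to~$X^N$. If $X$ is a model of $T$ and
$|\TC(\{T\})|\le\mu$, then $X\cap N$ is a model of $T$ for almost all~$N$. Indeed, $N$ contains the subformulas of the
sentences of $T$ and the assignments of their free variables in $X\cap N$, so by induction $X$ and $X\cap N$ agree
on all of them.

Let $x$ be a subset of an ordinal~$\gamma$. One says that \emph{$x^\sharp$ exists} if the structure
$(\LL[x],\in,x,\xi)_{\xi\le\gamma}$ has a closed unbounded class of indiscernibles, and then $x^\sharp$ is the set of
formulas, with constants for the ordinals $\xi\le\gamma$, satisfied by increasing tuples of indiscernibles.
\emph{Every set has a sharp} means that $x^\sharp$ exists for all sets of ordinals~$x$. This holds in $V_\kappa$ if
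$\kappa$ is measurable. It holds in $V$ if there is a supercompact cardinal, since each set then belongs to an inner
model with a measurable cardinal above its rank.

We need the theorems of Kunen and Jensen \cite[Theorems 18.20 and~18.30]{Jech} in their usual relativized forms.
Suppose that $a$ is a set of ordinals such that $a^\sharp$ does not exist, and let $\gamma>\sup a$ be an uncountable
cardinal. Then:
\begin{itemize}
\item[(K)] No elementary embedding $\LL[a]\to\LL[a]$ has a critical point above~$\gamma$.
\item[(J)] For each cardinal $\tau\ge\gamma$, each subset of $\LL[a]$ of cardinality at most $\tau$ is contained in an
element of $\LL[a]$ of cardinality at most~$\tau$.
\end{itemize}

For $\Delta_1$ classes, the following fact is essentially in~\cite{Barwise}.

\begin{proposition}
\label{collapse}
Let $\Ae$ be a class defined with a parameter $p$ such that $|\TC(\{p\})|\le\mu$. Suppose either that the definition is
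absolute and every set has a sharp, or that $\Ae$ is $\Delta_1$ in~$p$. Then, for each set $c$ and almost all hulls~$N$,
we have $c\in\Ae$ if and only if $c^N\in\Ae$.
\end{proposition}

\begin{proof}
Note that $p^N=p$ whenever $p\in N$. In the $\Delta_1$ case, it suffices that $N$ contain $c$, $p$ and a witness for
whichever of the $\Sigma_1$ statements $c\in\Ae$ and $c\notin\Ae$ is true.

In the other case, let $\varphi$ be the absolute formula. Choose a set of ordinals $x\subseteq\gamma$ that codes $(c,p)$,
in the sense that G\"odel's pairing function turns $x$ into a relation isomorphic to membership on $\TC(\{(c,p)\})$.
Let $N$ be a hull containing $c$, $p$, $x$, $\gamma$ and~$x^\sharp$. Then $x^N$ codes $(c^N,p)$.

Let $K$ be the Skolem hull in $(\LL[x],\in,x)$ of the indiscernibles together with $N\cap(\gamma+1)$. An ordinal
$\zeta\le\gamma$ in $K$ is the unique solution of a formula $\psi(\zeta,\vec\xi,\vec\iota\,)$, where $\vec\xi$ is a tuple
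from $N\cap(\gamma+1)$ and $\vec\iota$ is an increasing tuple of indiscernibles. Thus $\zeta$ is the only ordinal for which
$\psi(\zeta,\vec\xi,\vec v)$ belongs to~$x^\sharp$, and therefore $\zeta\in N$. So $K$ and $N$ contain the same ordinals up
to~$\gamma$, and their collapses send $x$ to the same set. Since $K$ is a proper class, its collapse is $\LL[x^N]$.
Consequently $x^N$ has in $\LL[x^N]$ the same first-order properties as $x$ has in~$\LL[x]$. In particular,
\[
\LL[x]\models\varphi(c,p)\;\Longleftrightarrow\;\LL[x^N]\models\varphi(c^N,p),
\]
and the result follows from the absoluteness of~$\varphi$.
\end{proof}

\section{Main results}

We begin with a criterion which is provable in ZFC. A reflection on a category of structures extends to the closure of that
category under isomorphisms, so we may assume that the category is closed under isomorphisms in~$\Str\Sigma$.

\begin{definition}
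A reflection $L$ on a category of structures $\Ce$ is \emph{$(\lambda,\mu)$-determined} if, for each $X\in\Ce$ and almost all
$(\lambda,\mu)$-hulls~$N$, the structure $X\cap N$ is in~$\Ce$, and it is $L$-local if and only if $X$ is $L$-local.
\end{definition}

We denote by $\Fe_\nu$ the set of unit morphisms $\eta_A\colon A\to LA$, where $A$ runs through representatives of the
isomorphism classes of objects with $|A|\le\nu$.

\begin{theorem}
\label{criterion}
Let $(L,\eta)$ be a $(\lambda,\mu)$-determined reflection on a category of structures~$\Ce$.
\begin{itemize}
\item[{\rm (a)}] If $\nu=\nu^{<\lambda}\ge\mu$ and $|A|\le\nu$, then $|LA|\le\nu$.
\item[{\rm (b)}] $L$ is an $\Fe_{\mu^+}$-localization.
\item[{\rm (c)}] If $L$ is an extremal epireflection, then it is an $\Fe_\mu$-localization.
\end{itemize}
\end{theorem}

\begin{proof}
For~(a), choose a hull $N$ of cardinality $\nu$ that includes the image of $\eta_A$ and such that $LA\cap N$ is $L$-local.
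Then $A\to LA\cap N$ extends to~$LA$, and the composite $LA\to LA\cap N\to LA$ is the identity by the universal property
of~$\eta_A$. Hence $LA\subseteq N$.

For~(b), say that an object $Y$ is \emph{nearly local} if, for each substructure $A\subseteq Y$ in $\Ce$ with $|A|\le\mu$, the
inclusion factors through~$\eta_A$. We first prove the following claim:
\begin{equation}
\label{claim}
\mbox{\emph{If $Y$ is nearly local and $\eta_Y$ is injective, then $Y$ is $L$-local.}}
\end{equation}
Choose a hull $N$ of cardinality $\mu$ with $\eta_Y\in N$, such that $B=LY\cap N$ is $L$-local, and such that $A=Y\cap N$ is in
$\Ce$ and is $L$-local only if $Y$ is. There is a morphism $r\colon LA\to Y$ for which $r\circ\eta_A$ is the inclusion. Also,
$\eta_Y$ restricts to a morphism $A\to B$, which extends to $s\colon LA\to B$. The two morphisms $\eta_Y\circ r$ and $s$ from $LA$
to $LY$ agree after composition with~$\eta_A$, so they are equal. Thus $\eta_Y(r(b))\in N$ for all $b\in LA$. Since $\eta_Y$ is
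injective and belongs to~$N$, it follows that $r(b)\in N$. Hence $r$ takes values in~$A$, and $A$ is a retract of~$LA$. Therefore
$A$ is $L$-local, and so is~$Y$. This proves~\eqref{claim}.

All $L$-local objects are in $\Fe_{\mu^+}^\perp$. Conversely, let $X\in\Fe_{\mu^+}^\perp$. As $\eta_X$ is not known to be injective,
we will apply \eqref{claim} to a substructure of~$X$. Fix $z$ such that, for all hulls $N$ with $z\in N$, the structure $X\cap N$ is in
$\Ce$ and is $L$-local only if $X$ is. Inside a sufficiently large~$H_\theta$, construct an increasing chain of hulls $N_\alpha$ of
cardinality~$\mu$, for $\alpha<\mu^+$, with $z\in N_0$, as follows. Given~$N_\alpha$, extend the inclusion of $A_\alpha=X\cap N_\alpha$
to a morphism $LA_\alpha\to X$. Its image has cardinality at most $\mu$ by~(a), and we choose $N_{\alpha+1}$ including it. At limit stages
choose any hull of cardinality $\mu$ that includes the previous ones.

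The union $N$ of this chain is a hull, so $Y=X\cap N$ is in~$\Ce$. A substructure of $Y$ of cardinality at most $\mu$ lies in
some~$A_\alpha$, and hence its inclusion into $Y$ factors through the $L$-local object~$LA_\alpha$. Thus $Y$ is nearly local. Moreover,
$|Y|\le\mu^+$, so the inclusion $Y\to X$ factors through~$\eta_Y$, which is therefore injective. By~\eqref{claim}, $Y$ is $L$-local,
and hence $X$ is $L$-local.

For~(c), let $X\in\Fe_\mu^\perp$, and let $A=X\cap N$ for a hull $N$ of cardinality $\mu$ containing a set $z$ as above. The inclusion of $A$
factors through~$\eta_A$, so the extremal epimorphism $\eta_A$ is a monomorphism, hence invertible. Thus $A$ and $X$ are $L$-local.
\end{proof}

\begin{corollary}
A reflection on a category $\Mod T$ is an $\Fe$-localization for some set $\Fe$ if and only if it is $(\lambda,\mu)$-determined for some
$\lambda$ and~$\mu$.
\end{corollary}

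\begin{proof}
One implication is Theorem~\ref{criterion}. For the other, increase $\lambda$ so that it exceeds the cardinality of each domain or codomain
$P$ of a member of~$\Fe$, and take $\mu=\mu^{<\lambda}\ge|\TC(\{\Sigma,T,\Fe\})|$. If $N$ is a hull containing $X$ and~$\Fe$, then the
homomorphisms $P\to X\cap N$ are exactly the homomorphisms $P\to X$ that belong to~$N$. By elementarity, $X\cap N\in\Fe^\perp$ if and only if
$X\in\Fe^\perp$.
\end{proof}

\begin{example}
In part~(b) of Theorem~\ref{criterion}, $\mu^+$ cannot be replaced by~$\mu$. View a pair $(W,R)$, where $W$ is a strictly well-ordered set and
$R\subseteq 2^\omega$, as a two-sorted structure with unary relations $\{r\in R\mid r(n)=i\}$ for $n<\omega$ and $i<2$. Let $\Ce$ consist, up to
isomorphism, of these structures and the terminal one. Fix distinct $r_\alpha\in 2^\omega$ for $\alpha<\omega_1$. Define a reflection by
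$L(W,R)=(W,R\cup\{r_\alpha\mid\alpha\le\beta\})$ if $W$ has countable order type~$\beta$, and by sending all other objects to the terminal one.

This reflection is $(\omega,\omega)$-determined. To see this, let $N$ be a hull containing $(W,R)$ and the sequence~$(r_\alpha)$. If $W$ is countable,
then $N$ includes $W$ and all the relevant~$r_\alpha$. If $W$ is uncountable, then either $W\cap N$ is uncountable, or $\delta=N\cap\omega_1$ is a countable
ordinal, $W\cap N$ has order type at least~$\delta$, and $r_\delta\notin N$; in both cases $(W\cap N,R\cap N)$ is not $L$-local. However,
$(\omega_1,2^\omega)$ belongs to $\Fe_\omega^\perp$ and is not $L$-local.
\end{example}

We call a reflection on $\Ce$ \emph{absolute} if its local objects are the objects of $\Ce$ that lie in some absolute class. This includes the absolute
reflections of~\cite{BCM}, and does not require $\Ce$ itself to be absolute.

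\begin{theorem}
\label{main}
Suppose that every set has a sharp. Let $\Ce$ be an accessible category or, more generally, the full subcategory of the objects of some $\Mod T$ that lie in
an absolute class. Then every absolute reflection $L$ on $\Ce$ is an $\Fe$-localization for some set~$\Fe$.

Specifically, let $T$ and its signature $\Sigma$ be $\lambda$-ary, and let $p$ be the parameter of the absolute classes involved. Then one can take
$\Fe=\Fe_{\mu^+}$ for any infinite $\mu=\mu^{<\lambda}\ge|\TC(\{\Sigma,T,p\})|$. If these classes are $\Delta_1$ in~$p$, then no assumption about sharps is needed.
\end{theorem}

\begin{proof}
Let $X\in\Ce$. For almost all hulls~$N$, the structure $X^N\cong X\cap N$ is a model of~$T$. By Proposition~\ref{collapse}, it is in~$\Ce$, and it is $L$-local if and
only if $X$ is. Moreover, an isomorphism $X'\cong X$ that belongs to $N$ restricts to an isomorphism $X'\cap N\cong X\cap N$. Hence $L$ is $(\lambda,\mu)$-determined on
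the closure of $\Ce$ under isomorphisms, and Theorem~\ref{criterion} applies.
\end{proof}

For groups or graphs and definitions without parameters, we may take $\lambda=\mu=\omega$, which gives the bound stated in the Introduction.

\begin{remark}
Corollary~4.6 of \cite{BCM} is stated for absolute concrete categories in which the restriction $X\to j(X)$ of each elementary embedding $j$ of $V$ is a morphism.
Theorem~\ref{main} covers the categories shown there to have this property, namely the absolute full subcategories of $\Str\Sigma$ and the accessible ones. It does not
extend to all categories with this property. Take as objects the singletons $\{\alpha\}$ of ordinals, and declare $\{\alpha\}\to\{\beta\}$ to be a morphism when
$\alpha\le\beta$. The even ordinals give an absolute epireflective class, whereas any set of morphisms is orthogonal to $\{\beta\}$ for all large~$\beta$.
\end{remark}

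\begin{corollary}
\label{orthogonal}
Suppose that every set has a sharp, and let $\Ce$ be an accessible category.
\begin{itemize}
\item[{\rm (a)}] Each absolute class $\Se$ of morphisms of $\Ce$ has a subset $\Fe$ with $\Fe^\perp=\Se^\perp$.
\item[{\rm (b)}] If $\Ce$ is complete, then each absolute class $\Le$ of objects closed under limits is reflective and is a small-orthogonality class.
\end{itemize}
\end{corollary}

\begin{proof}
Choose $\lambda$ and $\mu$ as in Theorem~\ref{main}. For~(a), let $\Fe=\Se\cap H_{\mu^+}$. Given $f\colon X\to Y$ in~$\Se$, there is a set $z$ such that $f^N\in\Fe$ for all hulls
$N$ of cardinality $\mu$ containing~$z$. Inside a large~$H_\theta$ these hulls form a $\mu^+$-directed family, and $f$ is the colimit, in the category of arrows of~$\Str\Sigma$, of its
restrictions $X\cap N\to Y\cap N$. These are isomorphic to the~$f^N$, so each object of $\Fe^\perp$ is orthogonal to~$f$.

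For~(b), let $X\in\Ce$ and $\nu=\nu^{<\lambda}\ge|X|+\mu$. A morphism $X\to Z$ with $Z\in\Le$ factors through $Z^N\in\Le$ for some hull $N$ of cardinality~$\nu$. Thus $\Le$ is reflective
by Freyd's adjoint functor theorem, and Theorem~\ref{main} applies.
\end{proof}

For a class of groups~$\Ae$, a group is \emph{$\Ae$-reduced} if it receives no nontrivial homomorphism from a member of~$\Ae$. A class of graphs is \emph{rigid} if the only maps between its
members are identities.

\begin{theorem}
\label{equivalence}
The following statements are equivalent, arbitrary parameters being allowed:
\begin{itemize}
\item[{\rm (a)}] Every set has a sharp.
\item[{\rm (b)}] Every absolute reflection on an accessible category is an $\Fe$-localization for some set~$\Fe$.
\item[{\rm (c)}] Every absolute extremal epireflection on an absolute, balanced, accessible category is an $\Fe$-localization for some set~$\Fe$.
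\item[{\rm (d)}] For every absolute class $\Se$ of morphisms of an accessible category, $\Se^\perp$ is a small-orthogonality class.
\item[{\rm (e)}] For every absolute class of groups $\Ae$ there is a group $U$ such that the $\Ae$-reduced groups are the $\{U\}$-reduced groups.
\item[{\rm (f)}] No absolute proper class of graphs is rigid.
\end{itemize}
\end{theorem}

\begin{proof}
Assume~(a). Then (b) and (c) hold by Theorem~\ref{main}, and (d) holds by Corollary~\ref{orthogonal}. Applying that corollary to the homomorphisms $A\to 1$ with $A\in\Ae$, we find a subset of
$\Ae$ with the same reduced groups, and its free product $U$ is as required in~(e). For~(f), let $\Ae$ be an absolute proper class of graphs, take $\mu$ as in Proposition~\ref{collapse}, and choose
$X\in\Ae$ outside~$H_{\mu^+}$. For a suitable hull $N$ of cardinality~$\mu$, the graph $X^N$ is in~$\Ae$, differs from~$X$, and embeds into~$X$.

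If (a) fails, then (b) and (c) fail by Proposition~\ref{counter1} below, and (d), (e) and (f) fail by Proposition~\ref{counter2}.
\end{proof}

\section{On the necessity of sharps}

Throughout this section, $a$ is a set of ordinals such that $a^\sharp$ does not exist, $\gamma>\sup a$ is an uncountable cardinal, and $\rho=\gamma^+$. A \emph{frame} is a transitive set $M$ with
$\rho\in M$, regarded as a structure for the language with $\in$ and unary predicates $U_\xi=\{\xi\}$ for $\xi\le\rho$. Thus an elementary embedding between frames fixes all ordinals up to~$\rho$.
A frame is \emph{special} if it equals $\LL_\alpha[a]$, where $\alpha>\rho$ is a successor cardinal of~$\LL[a]$. The special frames form a proper class. It is absolute, since it is definable in
$\LL[a]$ and all inner models containing $a$ compute the same~$\LL[a]$.

The next lemma is a variant of the usual derivation of a sharp from an elementary embedding between levels of the constructible hierarchy.

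\begin{lemma}
\label{rigid}
If $j\colon M\to M'$ is an elementary embedding of frames and $M$ is special, then $M'=M$ and $j$ is the identity.
\end{lemma}

\begin{proof}
By condensation, $M=\LL_\alpha[a]$ is the $H_\alpha$ of~$\LL[a]$. Since $j(a)=a$, elementarity gives $M'=\LL_\beta[a]$ for some $\beta\ge\alpha$.

Suppose that $j$ has a critical point~$\kappa$, so that $\rho<\kappa<\alpha$. Then
\[
D=\{y\in\LL[a]\mid y\subseteq\kappa\mbox{ and }\kappa\in j(y)\}
\]
is a nonprincipal ultrafilter on the subsets of $\kappa$ in~$\LL[a]$. Let $(y_\xi)_{\xi<\zeta}$ be a sequence in $\LL[a]$ of subsets of~$\kappa$, with $\zeta<\kappa$. It belongs to~$M$, and its image
$(j(y_\xi))_{\xi<\zeta}$ belongs to $M'\subseteq\LL[a]$. Hence $w=\{\xi<\zeta\mid y_\xi\in D\}$ is in~$\LL[a]$, and thus in~$M$. As $j(w)=w$, we obtain $\bigcap_{\xi\in w}y_\xi\in D$. In particular, $D$ is
$\kappa$-complete for sequences in~$\LL[a]$. Furthermore, by~(J), each countable subset of $D$ is contained in the range of such a sequence with $\zeta<\rho$, so it has nonempty intersection. Therefore the
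ultrapower of $\LL[a]$ by $D$ is well-founded. It yields an elementary embedding $\LL[a]\to\LL[a]$ with critical point~$\kappa$, contrary to~(K).

So $j$ fixes all ordinals, and hence all elements of~$M$, as these are definable in $M$ from $a$ and ordinals. The largest cardinal of $M$ is then the largest cardinal of~$M'$. Since $\alpha$ is a cardinal
of~$\LL[a]$, this forces $\beta=\alpha$.
\end{proof}

Let $\Sigma_0$ be the one-sorted signature with an $n$-ary relation symbol $R_\psi$ for each formula $\psi(v_1,\dots,v_n)$, $n\ge 1$, of the language of frames. Each frame is a $\Sigma_0$-structure, and the
homomorphisms between frames are the elementary embeddings.

\begin{proposition}
\label{counter1}
There is an absolute extremal epireflection on an absolute, balanced, accessible category which is not an $\Fe$-localization for any set~$\Fe$.
\end{proposition}

\begin{proof}
Add to $\Sigma_0$ a second sort with one binary relation symbol, and call the resulting signature~$\Sigma$. Given a surjection $q\colon Q\to M$ onto a frame and a two-element set~$P$, form the
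$\Sigma$-structure with sorts $Q$ and $P$ in which $R_\psi(x_1,\dots,x_n)$ means $M\models\psi(qx_1,\dots,qx_n)$, and in which the relation on $P$ is inequality. We say that this structure
\emph{lies over}~$M$. Let $\Ce$ be the full subcategory of $\Str\Sigma$ formed by these structures and the terminal ones. Since $q$ and $M$ are recovered by Mostowski's collapse, $\Ce$ is absolute.
A morphism between nonterminal objects consists of a function $Q\to Q'$ covering an elementary embedding $M\to M'$, and a bijection $P\to P'$. There is no morphism from a terminal object to a nonterminal one.

We check that $\Ce$ is accessible. Its nonterminal objects are axiomatized by basic sentences expressing the following:
\begin{itemize}
\item the first sort is nonempty, and the $R_\psi$ obey the recursive clauses for satisfaction, with $R_{v_1=v_2}$ as a congruence in the role of equality;
\item extensionality holds, each $U_\xi$ has one element, and the element of $U_\zeta$ belongs to that of $U_\xi$ if $\zeta<\xi$, all of this being stated by means of the~$R_\psi$;
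\item $R_\in(x,y)\wedge R_{U_\xi}(y)$ implies $\bigvee_{\zeta<\xi}R_{U_\zeta}(x)$, and $\bigwedge_{n<\omega}R_\in(x_{n+1},x_n)$ implies the empty disjunction;
\item the second sort has two elements and its relation is inequality.
\end{itemize}
Let $t$ be the sentence $\exists x\,R_{v_1\ne v_1}(x)$. Add $t$ as a disjunct to the conclusion of each of these axioms, and add axioms saying that, if $t$ holds, then each sort has one element and all relations
hold. The result is a basic theory whose models are the objects of~$\Ce$.

Next we check that $\Ce$ is balanced. A morphism from a nonterminal object to a terminal one is not a monomorphism, because the two points of $P$ can be interchanged. Consider a morphism between nonterminal objects,
with first component $f\colon Q\to Q'$. If $f(x)=f(y)$ with $x\ne y$, then $qx=qy$, and the automorphism transposing $x$ and $y$ shows that the morphism is not a monomorphism. If $x'\in Q'$ is not in the image of~$f$,
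adjoin to $Q'$ a new point over~$q'x'$. The inclusion and the map that moves $x'$ to the new point show that the morphism is not an epimorphism. Finally, if $f$ is bijective, then so is $M\to M'$, and the morphism is
invertible.

Call an object \emph{special} if it lies over a special frame. By Lemma~\ref{rigid}, a morphism out of a special object ends either in a terminal object or in an object over the same frame. Hence the objects that are
not special form a reflective class, whose reflection $L$ sends the special objects to a terminal one. This class is absolute. The unit morphisms are surjective and $\Ce$ is balanced, so they are extremal epimorphisms.

Suppose that $L$ is an $\Fe$-localization for a set~$\Fe$. Then $Lf$ is invertible for all $f\in\Fe$. If the domain of $f$ is not special, then its codomain is not special either, since otherwise the domain would be
terminal; so $f$ itself is invertible. Thus each noninvertible member of $\Fe$ has a special domain. Choose an object $X$ over a special frame different from the frames of all these domains. None of these domains admits
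a morphism to~$X$, so $X\in\Fe^\perp$. But $X$ is not $L$-local, which is a contradiction.
\end{proof}

The passage from rigid classes to reductions in the next proof follows the idea of~\cite{Cox}. Here we must also ensure absoluteness.

\begin{proposition}
\label{counter2}
There is a rigid absolute proper class of graphs, and there is an absolute class $\Ae$ of abelian groups such that the $\Ae$-reduced groups do not form a small-orthogonality class.
\end{proposition}

\begin{proof}
Let $E$ and $\Phi$ be the functors of Section~2 for the signature~$\Sigma_0$, and choose $\tau\ge\gamma$ such that $E$ preserves $\tau^+$-directed colimits. For a special frame~$M$, consider the subsets
$A\subseteq M$ that lie in $\LL[a]$ and have order type less than $\tau^+$ in its canonical well-ordering. By~(J), they form a $\tau^+$-directed family of substructures with union~$M$. Identify each of them, through its
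increasing enumeration, with a structure on an ordinal less than~$\tau^+$, and put
\[
\Gamma_M=\colim_A EA,\qquad G_M=\colim_A\Phi A,
\]
the colimits being formed as quotients of disjoint unions. The restrictions of $E$ and $\Phi$ to structures on ordinals less than $\tau^+$ are sets. With these sets and $a$, $\rho$, $\tau^+$ as parameters, all inner models
compute the same $\Gamma_M$ and~$G_M$. Hence the class of all $\Gamma_M$ and the class $\Ae$ of all $G_M$ are absolute. Since $\Gamma_M\cong EM$, the first is a rigid proper class by Lemma~\ref{rigid}.

For special frames $M$ and~$M'$, we have $\Hom(G_M,\Phi M')\cong\lim_A\Z[\Hom(A,M')]$ by~\eqref{almostfull}. This group is nonzero if $M=M'$, and it is zero otherwise by Lemmas \ref{supports} and~\ref{rigid}. Thus, for each
set $\Ae_0\subseteq\Ae$, some group $\Phi M'$ is $\Ae_0$-reduced and not $\Ae$-reduced.

Write $P_{\Ae}K$ for the largest $\Ae$-reduced quotient of a group~$K$. The kernels of $K\to P_{\Ae_0}K$ increase with the set $\Ae_0\subseteq\Ae$, so they stabilize, and $P_{\Ae_0}K=P_{\Ae}K$ for all large enough~$\Ae_0$.
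Suppose that the class of $\Ae$-reduced groups is $\Fe^\perp$ for a set~$\Fe$. Then there is a set $\Ae_0$ such that $P_{\Ae_0}f=P_{\Ae}f$, which is invertible, for all $f\in\Fe$. All $\Ae_0$-reduced groups are then
in~$\Fe^\perp$, contrary to the previous paragraph.
\end{proof}

\section{On locally presentable categories}

In this section all signatures are finitary. Every locally presentable category is equivalent to a reflective subcategory of $\Str\Sigma$ for such a signature, and the usual categories of graphs, groups, rings, modules
and simplicial sets are given in this form. A reflective class in any of them is reflective in~$\Str\Sigma$.

The \emph{generic Vop\v{e}nka principle} \cite{BGS} is the scheme asserting that each proper class of first-order structures of one type has two distinct members such that, in some set-forcing extension, one embeds
elementarily into the other. It holds in $\LL$ if $0^\sharp$ exists. If an elementary embedding $A\to B$ exists in some forcing extension of~$V$, then one exists, with the same critical point if applicable, in a forcing
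extension of any inner model containing $A$ and~$B$. Both facts can be found in \cite[Section~2]{GH}.

\begin{theorem}
\label{presentable}
The following statements are equiconsistent over {\rm ZFC}:
\begin{itemize}
\item[{\rm (a)}] The generic Vop\v{e}nka principle holds.
\item[{\rm (b)}] $0^\sharp$ does not exist and, for every finitary signature~$\Sigma$, every absolute reflective class in $\Str\Sigma$ is a small-orthogonality class.
\item[{\rm (c)}] Every absolute epireflection on the category of groups is an $\Fe$-localization for some set~$\Fe$.
\item[{\rm (d)}] Every absolute extremal epireflection on the category of graphs is an $\Fe$-localization for some set~$\Fe$.
\end{itemize}
\end{theorem}

Statement (b) implies (c) and~(d); for groups, apply the reflection from $\Str\Sigma$ onto groups to the set of morphisms given by~(b). We next obtain the lower bound, by adapting the example of Rosick\'y described in
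\cite[Section~5]{BCM}.

\begin{proposition}
\label{lower}
Each of {\rm (c)} and {\rm (d)} implies that the generic Vop\v{e}nka principle holds in~$\LL$.
\end{proposition}

\begin{proof}
Suppose that a class $\Be$ definable in $\LL$ is a counterexample there. Then $0^\sharp$ does not exist, and the members of $\Be$ have unbounded cardinalities. Replace each of them by the relational structure having a relation
for each first-order formula and, in addition, the first strict well-ordering of its universe in~$\LL$. Then:
\begin{itemize}
\item[$(*)$] If $A,A'\in\Be$ and $B$ is a substructure of $A'$ with $|B|<|A'|$, then no forcing extension contains a homomorphism $A\to B$.
\end{itemize}
Indeed, it would be an elementary embedding between the original structures, so $A=A'$, and it would map a well-ordering increasingly into a shorter one.

Let $E$ and $\Phi$ be the functors of Section~2 for this signature. For $A\in\Be$ and a group~$K$, an \emph{$A$-system} in $K$ is a nonempty set of pairs $(s,u)$, where $s$ is a finite substructure of $A$ and
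$u\colon\Phi s\to K$ is a nontrivial homomorphism, with the following property: for each such pair and each finite $s'\supseteq s$, the set contains a pair $(s',u')$ such that $u'$ restricts to $u$ along $\Phi s\to\Phi s'$.
Let $\Le$ be the class of groups that contain no $A$-system for any $A\in\Be$. It is closed under subgroups. It is also closed under products: given a system in a product, fix one of its pairs and a factor in which it is
nontrivial, and project all extensions of this pair to that factor. Hence $\Le$ is epireflective \cite[Proposition~2.2]{BCM}.

To see that $\Le$ is absolute, identify each finite substructure of $A$ with a structure on a natural number by means of the well-ordering. Let $\mu$ be an uncountable cardinal bounding the cardinalities of the groups~$\Phi s$.
Take as parameters those of~$\Be$, the restriction of $\Phi$ to structures on natural numbers, and~$H_{\mu^+}$. By~(J), any $\mu$-sequence of ordinals is the composite of an element of $H_{\mu^+}$ with the increasing enumeration of
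a set in~$\LL$. So each inner model containing the parameters is closed under $\mu$-sequences. If it contains~$K$, then it contains all homomorphisms $\Phi s\to K$. It therefore computes correctly the union of all $A$-systems in~$K$,
which is obtained by deleting, in transfinite succession, the pairs that lack a required extension.

Given a regular cardinal~$\tau$, choose $A'\in\Be$ with $|A'|\ge\tau$. For $B\subseteq A'$ with $|B|<\tau$, the group $\Phi B$ is in~$\Le$. Otherwise it would contain an $A$-system. After making $A$ countable, we could follow this
system along a chain of finite substructures exhausting~$A$, and \eqref{almostfull} and Lemma~\ref{supports} would contradict~$(*)$. On the other hand, the $\tau$-directed colimit $K$ of these groups $\Phi B$ is not in~$\Le$. Indeed,
the canonical maps $\Phi s\to K$ are nontrivial, as their composites with $K\to\Phi A'$ are, and so they form an $A'$-system. Hence $\Le$ is not a small-orthogonality class, and (c) fails.

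For graphs, use $E$ in place of~$\Phi$, omit the word ``nontrivial'', and add to $\Le$ the graphs with at most one vertex. Then $\Le$ is closed under products and subobjects, so it is extremally epireflective by
\cite[Proposition~2.2]{BCM}. The rest of the argument is the same, noting that for large $\tau$ the colimit $K\cong EA'$ has more than one vertex.
\end{proof}

For the upper bound, we will force absolute classes to be invariant under back-and-forth equivalence. Let $\kappa$ be an infinite regular cardinal. A \emph{$\kappa$-simulation} of a structure $Y$ in a structure $X$ is a nonempty
set $S$ of partial maps from $Y$ to $X$ with domains of cardinality less than~$\kappa$, which preserve sorts, atomic formulas and their negations, such that $S$ is closed under restriction and each member of $S$ extends within $S$ to
any given set of fewer than $\kappa$ elements. If the inverses also form a $\kappa$-simulation, then $S$ is a \emph{back-and-forth system}, and $X$ and $Y$ are \emph{$\kappa$-equivalent}.

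Let $T=(T_i)$ be an inverse system of nonempty sets and surjections indexed by a $\kappa$-directed poset. For a structure~$Z$, we put $Z^T=\colim_i Z^{T_i}$. This is a $\kappa$-directed union, and it is functorial in~$Z$.

\begin{lemma}
\label{powers}
Suppose that a class $\Le\subseteq\Str\Sigma$ is closed under limits and under $\kappa$-equivalence. If $Z\in\Le$, then $Z^T\in\Le$ for every such system~$T$.
\end{lemma}

\begin{proof}
All tuples in this proof have length less than~$\kappa$. Fix a cardinal $\theta\ge\kappa+|Z|^{<\kappa}$. Let $B$ be the inverse system of the sets of functions $\alpha\to\theta$ for $\alpha<\kappa$, and let $J$ be the set of functions
$\kappa\to\theta$. Thus $Z^B\subseteq Z^J$ consists of the functions that depend on boundedly many coordinates.

We first show that $Z^B\in\Le$. Let $I=J\times\theta^+$, so that $Z^B\subseteq Z^J\subseteq Z^I$. Let $W\subseteq Z^I$ be the substructure of those functions that differ from an element of $Z^B$ in at most $\theta$ places. Then
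$Z^B=W\cap Z^J$, which is a pullback over~$Z^I$. Hence it suffices to prove that $W$ and $Z^I$ are $\kappa$-equivalent.

View a tuple in $Z^I$ as a function from $I$ to tuples in~$Z$, and call a set \emph{large} if it has more than $\theta$ elements. Say that tuples $u$ in $W$ and $v$ in $Z^I$ \emph{match} if, for each~$z$, the fibres $u^{-1}(z)$ and
$v^{-1}(z)$ are both large or have the same cardinality. Matching tuples have the same range, so they satisfy the same atomic formulas, and their corresponding subtuples match. Suppose that $u$ and $v$ match, and let $v'$ be another tuple
in~$Z^I$. It splits each fibre of $v$ into at most $\theta$ pieces, and a large fibre has at least one large piece. Outside a set of cardinality at most~$\theta$, the tuple $u$ agrees with a tuple in $Z^B$ depending only on the coordinates
below some $\alpha<\kappa$. We can therefore split each large fibre of $u$ into the required large pieces according to the value of the coordinate~$\alpha$. Then we carve out the required small pieces, and on the small fibres we copy the
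splitting through a bijection. The latter steps affect at most $\theta$ points in all. This defines a tuple $u'$ in $W$ such that $(u,u')$ and $(v,v')$ match. Extension in the other direction is immediate, since all splittings are available
in~$Z^I$. Thus matching tuples give a back-and-forth system.

Now let $T\times B$ be the product system, indexed by the product poset. A tuple in $Z^{T\times B}$ is represented at one stage, and its range does not depend on the stage. Pairs of tuples in $Z^{T\times B}$ and $Z^B$ with the same range give
a back-and-forth system. Indeed, if $u$ and $v$ have the same range and $v'$ is given on the side of~$v$, we use a coordinate $\alpha$ on which $u$ does not depend to enumerate, over each value $z$ of~$u$, all $z'$ such that $(z,z')$ is in the
range of $(v,v')$. Hence $Z^{T\times B}\in\Le$. Finally, evaluation at one point of $J$ exhibits $Z^T$ as a retract of $Z^{T\times B}$, and retracts are equalizers.
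\end{proof}

Consider the following scheme:
\begin{itemize}
\item[(R)] For each class $\Xe$ of structures of one signature and each regular~$\kappa$, there are arbitrarily large inaccessible cardinals $\nu$ such that, for every $X\in\Xe$, some $Y\in\Xe\cap V_\nu$ has a $\kappa$-simulation in~$X$.
\end{itemize}

\begin{proposition}
\label{invariant}
If {\rm (R)} holds, then each reflective class $\Le$ in $\Str\Sigma$ which is closed under $\kappa$-equivalence for some $\kappa$ is a small-orthogonality class.
\end{proposition}

\begin{proof}
Let $X^*$ denote the structure consisting of $X$, $LX$, the map~$\eta_X$, and predicates for the image of~$\eta_X$. Apply (R) to the class of all $X^*$ with $X\notin\Le$, allowing all choices of the universal morphism~$\eta_X$, to obtain an
inaccessible $\nu$ above $\kappa$ and the size of~$\Sigma$. We claim that each $X$ orthogonal to all $\eta_A$ with $|A|<\nu$ is in~$\Le$.

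Otherwise there is a $\kappa$-simulation $S$ of some $Y^*\in V_\nu$ in~$X^*$, with $Y\notin\Le$. By closing off under restrictions and chosen extensions, we may assume that $|S|<\nu$. The values in $X$ of the members of $S$ then generate a
substructure $A$ with $|A|<\nu$, and its inclusion factors as $A\to LA\to X$. For each subset $s$ of $Y^*$ with $|s|<\kappa$, let $T_s$ be the set of members of $S$ with domain~$s$. These sets form an inverse system $T$ as in Lemma~\ref{powers}.
Evaluation, $y\mapsto(e(y))_{e\in T_s}$, defines embeddings
\[
h\colon Y\to A^T\subseteq X^T\quad\mbox{and}\quad h'\colon LY\to(LX)^T,\quad\mbox{with }\ \eta_X^T\circ h=h'\circ\eta_Y.
\]
The morphism $h\colon Y\to X^T$ factors through $(LA)^T$, which is in~$\Le$. Hence $h=r\circ\eta_Y$ for some $r\colon LY\to X^T$, and consequently $\eta_Y$ is an embedding. Since $(LX)^T$ is also in~$\Le$, we have $\eta_X^T\circ r=h'$. Thus,
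for each $b\in LY$, there is an $e\in S$ such that $e(b)$ is in the image of~$\eta_X$. As $e$ reflects the predicates for the image, $b$ is in the image of~$\eta_Y$. So $\eta_Y$ is an isomorphism, contrary to $Y\notin\Le$.
\end{proof}

From now on we fix a formula~$\varphi$. Given a pair $(\Sigma,p)$, call a $\Sigma$-structure $X$ \emph{positive} if some $\LL[x]$ containing $X$ and~$p$, with $x$ a set of ordinals, satisfies $\varphi(X,p)$, and \emph{negative} if some such model
satisfies $\neg\varphi(X,p)$. Each structure has at least one of these properties, and both persist in forcing extensions. A \emph{conflict} for $(\Sigma,p)$ is an isomorphism between a positive structure and a negative one. A poset is
\emph{$\kappa$-closed} if descending sequences of length less than $\kappa$ have lower bounds. The next lemma is related to the study of potential isomorphism in~\cite{NS}.

\begin{lemma}
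\label{conflict}
If a positive structure $X$ is $\kappa$-equivalent to a negative structure~$Y$, then some $\kappa$-closed poset forces that there is a conflict.
\end{lemma}

\begin{proof}
If $X$ is empty, then $X\cong Y$ already, so assume that it is not. For sequences $u$ and $v$ of the same length less than~$\kappa$, each lying in $X$ or in~$Y$, write $u\sim v$ if $u_i\mapsto v_i$ belongs to a back-and-forth system between the
structures concerned. This is an equivalence relation. Order the set $\mathbb T$ of its classes by letting $[u']\le[u]$ if an initial segment of $u'$ is equivalent to~$u$. Every class has representatives in both structures. By the back-and-forth
property, the quotient maps from the $\kappa$-closed posets $X^{<\kappa}$ and $Y^{<\kappa}$ onto $\mathbb T$ are projections, so they carry generic filters to generic filters.

A generic filter $H\subseteq\mathbb T$ specifies a sort for each variable~$v_i$, $i<\kappa$, and decides all atomic formulas in these variables. In this way it determines a structure $Z_H\in V[H]$ on a quotient of~$\kappa$. If $H$ is the image of a
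generic filter on~$X^{<\kappa}$, then the generic surjection $\kappa\to X$ induces an isomorphism $Z_H\cong X$, and similarly for~$Y$. Some $t\in\mathbb T$ forces that $Z_H$ is negative, or forces that it is positive. In the first case, force with
$X^{<\kappa}$ below a representative of~$t$; in the second case, do the same with~$Y^{<\kappa}$.
\end{proof}

Let $C^{(m)}$ be the class of ordinals $\alpha$ such that $V_\alpha$ is $\Sigma_m$-elementary in~$V$. A cardinal $\nu$ is \emph{virtually $C^{(m)}$-extendible} if, for each $\alpha>\nu$, some set-forcing extension contains an elementary embedding
$j\colon V_\alpha\to V_\beta$ between ranks of the ground model, with critical point~$\nu$, such that $j(\nu)>\alpha$ and $j(\nu)\in C^{(m)}$. Such a $\nu$ is inaccessible, and it lies in $C^{(m)}$ because $V_\nu\prec V_{j(\nu)}$. By~\cite{BGS} (see also
the introduction of~\cite{GH}), if the generic Vop\v{e}nka principle is consistent, then so is the existence, for every~$m$, of a proper class of virtually $C^{(m)}$-extendible cardinals. This scheme relativizes to~$\LL$, by restricting the embeddings.
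We assume it from now on, together with $V=\LL$.

We define a class iteration~$\PP$, of the kind used to force maximality principles for closed forcing; compare~\cite{Fuchs}. Fix a definable enumeration $(b_\xi)$ of $\LL$ in which each set occurs unboundedly often. Given~$\PP_\xi$, let $\kappa_\xi$ be
the least uncountable regular cardinal greater than $\xi$, $|\PP_\xi|$ and all earlier~$\kappa_\zeta$. If $b_\xi$ is a $\PP_\zeta$-name for some $\zeta\le\xi$, its value is a pair $(\Sigma,p)$, and some $\kappa_\xi$-closed poset forces a conflict for this
pair, then at stage $\xi$ we force with such a poset. Otherwise we force trivially. We always use the $\LL$-least name that meets this description. We take direct limits at those inaccessible $\zeta$ for which $\PP_\xi\in V_\zeta$ for all $\xi<\zeta$, and
inverse limits at the other limit ordinals, and we let $\PP$ be the union of all the~$\PP_\xi$.

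Let $G$ be generic for~$\PP$. By the standard theory of reverse Easton iterations (see \cite[Section~7]{Cummings} and \cite[Chapter~2]{Friedman}), the part of the iteration from stage $\xi$ on is $\kappa_\xi$-closed in~$\LL[G_\xi]$, the forcing relation for
each formula is definable, and $\LL[G]=\bigcup_\xi\LL[G_\xi]$ satisfies ZFC. If $\zeta$ is a stage where a direct limit is taken, then $\zeta$ remains inaccessible and $\LL_\zeta[G_\zeta]$ is the $V_\zeta$ of~$\LL[G]$. Since each real of $\LL[G]$ is
set-generic over~$\LL$, there is no $0^\sharp$ in~$\LL[G]$.

The following argument uses the standard technique for lifting embeddings \cite[Section~15]{Cummings}. Related preservation results are proved in \cite{BT} and~\cite{CG}.

\begin{lemma}
\label{lifting}
The scheme {\rm (R)} holds in~$\LL[G]$.
\end{lemma}

\begin{proof}
Let $\Xe$ be defined in $\LL[G]$ by a formula $\psi$ with a parameter $w$ that includes $\kappa$ and the signature. Choose $m$ so large that the iteration and the forcing relation for $\psi$ are computed correctly in $V_\alpha=\LL_\alpha$ for all
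$\alpha\in C^{(m)}$ of the ground model. Let $\nu$ be any virtually $C^{(m)}$-extendible cardinal such that $w$ has a name $\dot w\in\LL_\nu$.

Given $X\in\Xe$, choose a name $\dot X$ and a condition $q\in G$ forcing $\psi(\dot X,\dot w)$, and an inaccessible $\alpha>\nu$ in $C^{(m)}$ with $q,\dot X\in\LL_\alpha$. In a forcing extension of $\LL[G]$ there is an elementary embedding
$j\colon\LL_\alpha\to\LL_\beta$ with critical point~$\nu$, such that $\nu'=j(\nu)$ is above $\alpha$ and in~$C^{(m)}$. Direct limits are taken at $\nu$, $\alpha$ and~$\nu'$. The sets $j(f)(b)$, where $f\in\LL_\alpha$ is a function with domain $\LL_\nu$ and
$b\in\LL_{\nu'}$, form an elementary submodel of $\LL_\beta$ that includes $\LL_{\nu'}$ and the image of~$j$. Let $M$ be its transitive collapse, and $k\colon\LL_\alpha\to M$ the induced embedding. Then $k(\nu)=\nu'$ and $k(\PP_\nu)=\PP_{\nu'}$. Since
$\LL_\nu$ is $\Sigma_m$-elementary in~$\LL_\alpha$, so is $\LL_{\nu'}$ in~$M$. Hence $M$ satisfies that $q$ forces $\psi(\dot X,\dot w)$.

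As $k$ fixes each condition in~$\PP_\nu$, it lifts to $k\colon\LL_\alpha[G_\nu]\to M[G_{\nu'}]$, and each element of the target still has the form $k(f)(b)$ with $b\in\LL_{\nu'}$. The rest of the iteration of $\LL_\alpha[G_\nu]$ is $\nu^+$-closed.
Therefore the rest of $G_\alpha$ meets the intersection of any definable family of dense open classes indexed by~$\LL_\nu$. Each definable dense open class of the corresponding forcing of $M[G_{\nu'}]$ is a member of the image under $k$ of such a family.
So the image of the rest of $G_\alpha$ generates a generic filter $H$ over $M[G_{\nu'}]$, and $k$ lifts to an elementary embedding
\[
k\colon\LL_\alpha[G_\alpha]\longrightarrow M'=M[G_{\nu'}][H].
\]
Here $k(w)=w$, $X\in M'$, and $M'\models\psi(X,w)$, because $q\in G_{\nu'}$.

The restriction of $k$ to $X$ is an embedding of $X$ into~$k(X)$, although it need not belong to~$M'$. If $e\in M'$ is a sequence in $X$ of length less than~$\kappa$, then $e$ has rank less than~$\alpha$. Hence it lies in $\LL_{\nu'}[G_{\nu'}]$, and so
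in~$\LL_\alpha[G_\alpha]$, and $k\circ e=k(e)\in M'$. Thus $M'$ contains the restrictions of $k$ to the ranges of all such sequences. Working in~$M'$, start with all partial maps from $X$ to $k(X)$ of the kind allowed in a $\kappa$-simulation, and delete in
transfinite succession those that lack a required extension. By induction, none of these restrictions of $k$ is ever deleted. What remains is therefore a $\kappa$-simulation in~$M'$.

So $M'$ satisfies that some $Y$ of rank less than $k(\nu)$ with $\psi(Y,w)$ has a $\kappa$-simulation in~$k(X)$. By elementarity, $\LL_\alpha[G_\alpha]$ satisfies that some $Y$ of rank less than $\nu$ with $\psi(Y,w)$ has a $\kappa$-simulation in~$X$. This is
a $\kappa$-simulation in~$\LL[G]$ as well. Finally, $\psi(Y,w)$ is forced over $\LL_\alpha$ by a condition in~$G$, so it holds in $\LL[G]$ by the choice of~$m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{presentable}]
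In view of Proposition~\ref{lower}, it remains to derive the consistency of (b) from that of~(a). By compactness it is enough to treat finitely many defining formulas, and these can be merged into one formula $\varphi$ by adding an index to the parameter.
Form $\LL[G]$ for this formula.

Suppose that, in~$\LL[G]$, the formula $\varphi$ is absolute with respect to $p$ and defines a reflective class $\Le$ in~$\Str\Sigma$. The positive structures are then the members of~$\Le$, the negative ones are the others, and there is no conflict. Let $\xi$
be a stage at which $(\Sigma,p)$ is considered, and put $\kappa=\kappa_\xi$. Since conflicts persist, no $\kappa$-closed poset of $\LL[G_\xi]$ forces a conflict.

We claim that $\Le$ is closed under $\kappa$-equivalence. Otherwise there would be a positive structure and a negative one that are $\kappa$-equivalent, and this would already be witnessed in $\LL[G_\zeta]$ for some $\zeta>\xi$. By Lemma~\ref{conflict}, a
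$\kappa$-closed poset of $\LL[G_\zeta]$ would force a conflict. The part of the iteration between $\xi$ and~$\zeta$, restricted below a condition forcing this and followed by such a poset, would be a $\kappa$-closed poset of $\LL[G_\xi]$ that forces a conflict.
This proves the claim. By Lemma~\ref{lifting} and Proposition~\ref{invariant}, $\Le$ is a small-orthogonality class.
\end{proof}

\end{document}
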